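\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Com}{{\mathbb C}}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Fl}{\overline{\mathbb F}_\ell}
\newcommand{\cI}{\operatorname{c-Ind}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Spec}{Spec}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title{Generic types with integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
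Let $G$ be a quasi-split reductive group over a non-archimedean local field of residual characteristic $p$. We prove that, over $\Z[1/p,\mu_{p^\infty}]$, the Gelfand--Graev representation of $G$ is a direct sum of representations compactly induced from characters of open pro-$p$ subgroups, and that after any extension of scalars all its direct summands are cut out on maximal compact subgroups. Over an algebraically closed field of characteristic different from $p$, each of its blocks therefore has a $K$-type which occurs once in the generic representations of that block and in no other irreducible representation. This extends a theorem of Pyvovarov on $GL_n$ in characteristic zero. There is no condition on $p$ or on the ramification of $G$. As an application, congruence modulo $\ell$ between generic Bernstein components is transitive.
\end{abstract}

\tableofcontents

\section{Introduction}

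This paper is about recognizing the generic representations of a $p$-adic group from their restrictions to compact subgroups, when the coefficients are modular or integral.

Let $F$ be a non-archimedean local field of residual characteristic $p$ and let $G$ be the group of $F$-points of a quasi-split connected reductive group. Put $R_0=\Z[1/p,\mu_{p^\infty}]\subset\Com$. Fix the unipotent radical $U$ of a Borel subgroup and a nondegenerate character $\psi:U\to\mu_{p^\infty}$. The \textit{Gelfand--Graev representation} over a commutative $R_0$-algebra $R$ is $\Gamma_R=\cI_U^G\psi$, formed with $R$-valued functions. Let $C$ be an algebraically closed field of characteristic different from $p$, regarded as an $R_0$-algebra. (In characteristic $p$ there is no nontrivial smooth character of $U$.) An irreducible smooth $C$-representation $\pi$ is \textit{generic} if its space of coinvariants $\pi_{U,\psi}$ is nonzero.

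Suppose that $G=GL_n(F)$ and that $C$ has characteristic zero. To a Bernstein component $\Omega$, with Bushnell--Kutzko type $\lambda$, Schneider and Zink \cite{SZ} attach an irreducible representation $\sigma_{min}(\lambda)$ of a maximal compact subgroup. Pyvovarov \cite[Theorem 1.1]{Py} proved that its multiplicity in an irreducible $\pi$ is one if $\pi$ is a generic member of $\Omega$, and zero otherwise. We will show that such $K$-types exist for every $G$ and every $C$, and that they all come from one decomposition over $R_0$.

Two adjustments are needed in positive characteristic. First, Bernstein's decomposition is not available in general. We use instead the indecomposable direct summands of $\Gamma_C$, which we call its \textit{blocks}. An irreducible representation \textit{belongs} to a block if it is a quotient of it. Second, representations of a compact open subgroup $K$ need not be semisimple. For $\sigma$ irreducible, with projective cover $P(\sigma)$, we write $[\pi:\sigma]=\dim\Hom_K(P(\sigma),\pi)$ for the multiplicity of $\sigma$ as a composition factor of $\pi|K$. In characteristic zero $P(\sigma)=\sigma$.

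\begin{thm}\label{main}
The representation $\Gamma_C$ is the direct sum of its blocks. An irreducible $C$-representation is generic if and only if it belongs to a block, and this block is unique. For each block $b$ there are a maximal compact subgroup $K$ and an irreducible $C$-representation $\sigma_b$ of $K$ such that $b\simeq\cI_K^GP(\sigma_b)$ and, for every irreducible $C$-representation $\pi$ of $G$,
$$
[\pi:\sigma_b]=
\begin{cases}
1&\text{if $\pi$ is generic and belongs to $b$,}\\
0&\text{otherwise.}
\end{cases}
$$
If $C$ has characteristic zero, or if $G=GL_n(F)$, the blocks are the nonzero components of $\Gamma_C$ for the decomposition by inertial supercuspidal support.
\end{thm}

This follows from our main result, in which the inducing data do not depend on the coefficients. We write $V^{H,\chi}$ for the submodule of $V$ on which a subgroup $H$ acts by a character $\chi$.

\begin{thm}\label{integral}
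There is a family of triples $(K_i,H_i,\chi_i)$, where $K_i$ is a maximal compact subgroup of $G$, $H_i\subset K_i$ is an open pro-$p$ subgroup and $\chi_i:H_i\to\mu_{p^\infty}$ is a smooth character, such that the following hold for every commutative $R_0$-algebra $R$.
\begin{enumerate}
\item[(i)] There are isomorphisms
$$\Gamma_R\simeq\bigoplus_i\cI_{H_i}^G\chi_i,\qquad V_{U,\psi}\simeq\bigoplus_iV^{H_i,\chi_i}.$$
The first is defined over $R_0$ and the second is natural in the smooth $R[G]$-module $V$.
\item[(ii)] Every direct summand of $\Gamma_R$ equals $\bigoplus_i\cI_{K_i}^GQ_i$, for unique direct summands $Q_i$ of the $R[K_i]$-modules $\Ind_{H_i}^{K_i}\chi_i$.
\end{enumerate}
\end{thm}

Here is an application. Let $\ell\neq p$ be a prime. Say that a generic irreducible $\Fl$-representation \textit{lifts to} a Bernstein component $\Omega$ over $\Ql$ if it is a subquotient of the reduction of an integral generic irreducible member of $\Omega$. Call two components \textit{congruent} if some generic irreducible $\Fl$-representation lifts to both.

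\begin{cor}\label{cong}
Congruence is an equivalence relation on the Bernstein components that contain a generic representation. Its classes are finite and correspond bijectively to the blocks $b$ of $\Gamma_{\Fl}$. Any irreducible quotient of $\cI_K^G\sigma_b$ lifts to every component in the class of $b$.
\end{cor}

With complex coefficients, the Iwahori case of Theorem \ref{main} goes back to Barbasch--Moy \cite{BM} and Reeder \cite{Re}; see also \cite{CS1,Lu,Wa}. Components of the Gelfand--Graev representation were computed as Hecke modules in \cite{CS2} for $GL_n$, and in \cite{MiP,So} for principal series. The integral Gelfand--Graev representation was studied by Helm \cite{He} for $GL_n$ and by Dat--Helm--Kurinczuk--Moss \cite{DHKM2} in general. The closest work with general coefficients is \cite{RD}, which follows genericity through the reduction to depth zero of Dat and Fintzen \cite{DF}. That method belongs to the tame setting. Our theorems cover all quasi-split groups over all non-archimedean local fields.

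One cannot replace $[\pi:\sigma_b]$ by $\dim\Hom_K(\sigma_b,\pi)$. Take $G=GL_2(F)$, with residue field $\mathbb F_q$, and $C=\Fl$ for an odd prime $\ell$ dividing $q+1$. The permutation module on $\mathbb P^1(\mathbb F_q)$ is uniserial with factors $1,\sigma,1$, and $\sigma$ is the type of the block of the unramified principal series. An irreducible unramified principal series has $\sigma$ as a composition factor, but not as a subrepresentation.

The proof of Theorem \ref{integral} has three steps. A form of Rodier's approximation \cite{Ro} writes the part of $\Gamma_{R_0}$ of bounded depth as an induced representation $\cI_J^G\theta$, with $J$ a pro-$p$ group. Next we split any such representation into pieces that are \textit{balanced} in the sense of the recent theory of types of Nie \cite{N1,N2} and J.-K.~Yu and J.~Yu \cite{YY}. Nie finds one balanced constituent in a given complex representation by moving in the building. We follow his minimization, but we must preserve the whole induced module, so each move has to be fixed by the inducing group. A fixed point theorem for $p$-groups provides such a move. Finally we show that no idempotent supported outside the compact subgroup appears modulo $\ell$. This uses the finiteness theorem of \cite{DHKM1}.

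We mention two limitations. Our types come from a minimization, and for $GL_n$ in characteristic zero we do not identify $\sigma_b$ with $\sigma_{min}(\lambda)$, although the two have the same multiplicity in every irreducible representation. Also, a block of the category of all smooth $C$-representations contains finitely many blocks of $\Gamma_C$. One expects at most one, but we prove this only in the two cases at the end of Theorem \ref{main}.

\subsection*{Notation}

All representations are smooth. Nondegeneracy of $\psi$ means that it is nontrivial on the simple relative root groups and trivial on the other positive ones. We write ${}^gH=gHg^{-1}$, and $e(H)$ for averaging over a pro-$p$ group $H$. The common kernel of the unramified characters of $G$ is $G^1$.

Let $\chi,\chi'$ be $\mu_{p^\infty}$-valued characters of open pro-$p$ subgroups $H,H'$. Over any $R_0$-algebra, $\cI_H^G\chi$ is projective and represents $V\mapsto V^{H,\chi}$. For $1\neq\zeta\in\mu_{p^\infty}$ the element $\zeta-1$ is a unit of $R_0$. So by Mackey's formula the module
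\begin{equation}\label{mackey}
\Hom_G(\cI_H^G\chi,\cI_{H'}^G\chi')
\end{equation}
is free on the double cosets that intertwine the two characters. In particular it commutes with extension of scalars, and its vanishing is symmetric in $\chi,\chi'$. The same holds with an open subgroup in place of $G$.

Let $X$ be the reduced building. For $x\in X$, let $K_x$ be the stabilizer of $x$ in $G^1$. It normalizes the Moy--Prasad groups $G_{x,s}$ ($s>0$) and $G_{x,s+}$ ($s\geq0$) of \cite{MP}. Put $N_x=G_{x,0+}$. A vector $a$ in the translation space $E$ of an apartment $\sA$ defines a parabolic subgroup $P_a=M_aU_a$, where the roots in $U_a$ are those positive on $a$. For a subgroup $L$ we put $L_a=L\cap U_a$.

A \textit{direction} at $x$ is the germ of a path $t\mapsto x+ta$, $t\geq0$, in some apartment; $a=0$ is allowed. The directions form the tangent cone $T_x$, a CAT(0) space on which $K_x/N_x$ acts. If $x\in\sA$ we regard $E$ as a subset of $T_x$. Any two directions lie in a common apartment. They are \textit{opposite} if they are $a$ and $-a$ there. We use the following standard facts, for which see \cite[\S\S2--4]{N1}. Let $x\in\sA$ and $a\in E$.
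\begin{enumerate}
\item[(B1)] Each $L=G_{x,s}$ or $G_{x,s+}$ has a unique factorization $L=L_{-a}(L\cap M_a)L_a$, and $[N_x,G_{x,s}]\subset G_{x,s+}$. There is a locally finite family of affine functions $f$ on $\sA$, the \textit{levels}, which governs these groups. The three factors depend only on, and increase with, the sets of levels of negative, zero and positive slope along $a$ that satisfy $f(x)\geq s$, or $f(x)>s$ in the case of $G_{x,s+}$.
\item[(B2)] The group $K_x\cap P_a=(K_x\cap M_a)(K_x\cap U_a)$ fixes the ray $x+\mathbb R_{\geq0}a$, and $K_x\cap M_a$ fixes the whole line.
\item[(B3)] The stabilizer in $K_x$ of the direction $a$ is $N_x(K_x\cap P_a)$, and it is transitive on the apartments containing this direction. Hence every direction has the form $g\cdot b$ with $g\in K_x\cap P_a$ and $b\in E$, and the opposites of $a$ are the $u\cdot(-a)$ with $u\in K_x\cap U_a$. A direction determines $U_a$ up to $N_x$-conjugacy.
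\end{enumerate}

\section{Balanced types}

In this section $G$ need not be quasi-split, and $\Irr$ refers to complex representations. For $\tau\in\Irr N_x$ and $t>0$ define a cone
$$\sC_t(x,\tau)=\{a\in T_x:\tau^{G_{x,t}\cap U_a}\neq0\}.$$
It is well defined by (B3), increases with $t$, and equals $T_x$ for large $t$. The \textit{defect} $\delta(x,\tau)$ is the largest $t$ for which some element of $\sC_t(x,\tau)$ has no opposite in $\sC_t(x,\tau)$. If there is no such $t$, we put $\delta(x,\tau)=0$ and call $\tau$ \textit{balanced}, as in \cite{N1}. In \cite{YY} such a $\tau$ is said to satisfy opposition. The defect is invariant under conjugation. We take two results from these papers.

\begin{thm}[Nie, Yu--Yu]\label{input}
Let $\tau\in\Irr N_x$.
\begin{enumerate}
\item[(i)] If $s=\delta(x,\tau)>0$, then $\sC_s(x,\tau)$ is convex.
\item[(ii)] If $\tau$ is balanced and $\sigma\in\Irr K_x$ contains $\tau$, then $\cI_{K_x}^G\sigma$ lies in a single Bernstein component.
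\end{enumerate}
\end{thm}

Part (i) is \cite[(1.2.1)]{YY}; see also \cite[Proposition 5.5]{N1}. Part (ii) follows from \cite[Theorem E]{YY}. By that theorem, in any representation of $G$ the sum of the balanced $N_x$-isotypic spaces is spanned by isotypic spaces of Bushnell--Kutzko types defined on subgroups of $K_x$. Applied to $\cI_{K_x}^G\sigma$, it shows that $\sigma$ contains a type.

We begin with two lemmas on convex cones. The first is a familiar fact from the theory of complete reducibility in spherical buildings, cf.\ \cite{Se}.

\begin{lemma}\label{absorb}
Let $\sC\subset T_x$ be a convex cone and let $b,c\in\sC\cap E$. If $b+c$ has an opposite in $\sC$, then so does $c$.
\end{lemma}

\begin{proof}
Put $d_\lambda=(1-\lambda)b+\lambda c$. Suppose that $0<\lambda<1$ and that $\sC$ contains an opposite $u\cdot(-d_\lambda)$ of $d_\lambda$, with $u\in K_x\cap U_{d_\lambda}$. By (B2), $u$ fixes $d_\mu$ whenever no root positive on $d_\lambda$ is negative on $d_\mu$. So the convex cone $\{v\in E:u\cdot v\in\sC\}$ contains $-d_\lambda$ and all $d_\mu$ with $\mu$ near $\lambda$. It therefore contains $\pm(c-b)$, and hence every $-d_\mu$.

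Let $\mu$ be the first value in $(\lambda,1)$ at which a root changes sign, or $\mu=1$ if there is none. Then $d_\mu=u\cdot d_\mu$ has the opposite $u\cdot(-d_\mu)\in\sC$. Starting at $\lambda=1/2$, we reach $\mu=1$ in finitely many steps.
\end{proof}

\begin{lemma}\label{fixed}
Let $s=\delta(x,\tau)>0$, and let $J$ be a pro-$p$ group with $N_x\subset J\subset K_x$ which stabilizes the class of $\tau$. Then $J$ fixes a direction in $\sC_s(x,\tau)$ which has no opposite in $\sC_s(x,\tau)$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of elements of $\sC_s(x,\tau)$ with no opposite in this cone. It is nonempty and does not contain $0$. By Theorem \ref{input}(i) and Lemma \ref{absorb} it is convex, hence contractible.

Cut each apartment of $T_x$ by the kernels of all the relative roots. This gives a $K_x$-invariant finite triangulation of the unit sphere of $T_x$. The groups $U_{\pm a}$ depend only on the signs of the roots on $a$. So, by the description of opposites in (B3), the unit vectors of $Z$ form a union of open simplices. This union deformation retracts onto the subcomplex $\Delta$ of the barycentric subdivision spanned by their barycentres. Thus $\Delta$ has Euler characteristic $1$.

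The finite $p$-group $J/N_x$ permutes the simplices of $\Delta$, so it stabilizes one of them. That simplex is a chain of open simplices of different dimensions, each of which is then $J$-stable. Averaging an orbit in the convex cone over one of them gives a fixed element of $Z$.
\end{proof}

The next four lemmas describe how the defect changes with the point. They adapt arguments of Nie \cite{N1}, \cite[\S3]{N2}; compare \cite[\S2]{YY}. We prove them in the form needed here.

Fix $\sA$ and $0\neq a\in E$, and put $M=M_a$. Let $L=G_{x,s+}$ with $x\in\sA$ and $s\geq0$, and put $L_M=L\cap M$. Call $\beta\in\Irr L$ \textit{neutral} if $\beta^{L_a}$ and $\beta^{L_{-a}}$ are both nonzero.

\begin{lemma}\label{neutral}
\begin{enumerate}
\item[(i)] If $\beta$ is neutral, then $\beta^{L_a}$ and $\beta^{L_{-a}}$ are isomorphic irreducible representations of $L_M$. We call their class the Levi part of $\beta$.
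\item[(ii)] Suppose that $L$ is normal in another group $L'$ of the same form. If $\beta'\in\Irr L'$ has nonzero fixed vectors under each of $L_a$ and $L_{-a}$, then $\beta'|L$ has a neutral constituent.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $0\neq v\in\beta^{L_{-a}}$, (B1) gives $\beta^{L_a}=e(L_a)\Com[L]v=e(L_a)\Com[L_M]v$. So every nonzero $L_M$-submodule of $\beta^{L_{-a}}$ maps onto $\beta^{L_a}$. The same holds with the signs exchanged, and the assertion follows.

(ii) Choose constituents $\beta_\pm$ with nonzero $L_{\pm a}$-fixed vectors. Then $\beta_-={}^g\beta_+$ for some $g\in L'$. Write $g=g_-g_+$ with $g_\pm\in L'\cap P_{\pm a}$. As $g_\pm$ normalizes $L_{\pm a}$, the constituent ${}^{g_+}\beta_+={}^{g_-^{-1}}\beta_-$ is neutral.
\end{proof}

\begin{lemma}\label{transport}
Let $x,y\in\sA$ with $y-x\in\mathbb Ra$. For $z=x,y$ let $\tau_z\in\Irr N_z$ contain a neutral $\beta_z\in\Irr G_{z,s+}$. Suppose that $\beta_x$ and $\beta_y$ have the same Levi part $\xi$. If $\delta(x,\tau_x)\leq s$, then $\delta(y,\tau_y)\leq s$.
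\end{lemma}

\begin{proof}
The intersections of $M$ with $K_z$ and with the filtration groups are the same for $z=x$ and $z=y$. Let $t>s$ and let $d\in E$ satisfy $U_a\subset U_d\subset P_a$. We claim that, for $\{z,z'\}=\{x,y\}$, $m\in K_z\cap M$ and $v\in K_z\cap U_{-a}$,
\begin{equation}\label{claim}
vm\cdot d\in\sC_t(z,\tau_z)\ \Longrightarrow\ m\cdot d\in\sC_t(z',\tau_{z'}).
\end{equation}

Put $L=G_{z,s+}$. By Clifford theory $\beta_z$ has a nonzero vector fixed by $G_{z,t}\cap{}^{vnm}U_d$ for some $n\in N_z$. Factor $n=n_-n_Mn_+$ by (B1). We may drop $n_+$, which lies in ${}^mU_d$, and absorb $n_-$ into $v$. We may also absorb $n_M$ into $m$, since $n_M\in N_{z'}$ acts trivially on $T_{z'}$. So the representation $\beta(h)=\beta_z(vhv^{-1})$ has a nonzero vector $w$ fixed by $D=G_{z,t}\cap{}^mU_d$.

The element $v$ normalizes $L_{-a}$, and $vhv^{-1}\in hL_{-a}$ for $h\in L_M$. Hence $\beta^{L_{-a}}\simeq\xi$. Since $w$ generates $\beta$, there is $u\in L_a$ with $e(L_{-a})uw\neq0$. This vector is fixed by $D\cap M$, because $u$ normalizes $D$ and $D\cap M$ normalizes $L_{-a}$. Thus $\xi^{D\cap M}\neq0$. Now realize $\xi$ on the vectors of $\beta_{z'}$ fixed by $G_{z',s+}\cap U_a$. We obtain a nonzero vector fixed by $(G_{z',t}\cap U_a)(D\cap M)=G_{z',t}\cap{}^mU_d$. This proves (\ref{claim}). The same statement holds for $(-a,-d)$.

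Suppose that $t=\delta(y,\tau_y)>s$. The cone $\sC=\sC_t(y,\tau_y)$ is convex. It contains $a$, and it contains an element $c$ with no opposite in $\sC$. Write $c=mu\cdot b$ with $m\in K_y\cap M$, $u\in K_y\cap U_a$ and $b\in E$. For small $\epsilon>0$ the vector $d=a+\epsilon b$ satisfies $U_a\subset U_d\subset P_a$. The direction $m\cdot d=mu\cdot d$ is the sum of $a$ and $\epsilon c$. So it lies in $\sC$, and by Lemma \ref{absorb} it has no opposite there.

By (\ref{claim}), $m\cdot d\in\sC_t(x,\tau_x)$. It has an opposite in this cone, since $t>s$. By (B2) and (B3) the opposite has the form $vmu_0\cdot(-d)$, with $v\in K_x\cap U_a$ and $u_0\in K_x\cap M\cap U_d$. Now (\ref{claim}) for $(-a,-d)$ gives $mu_0\cdot(-d)\in\sC$. This direction at $y$ is opposite to $mu_0\cdot d=m\cdot d$, a contradiction.
\end{proof}

Recall that $N_x\subset N_y\subset K_x$ when $y$ is close to $x$.

\begin{lemma}\label{semicont}
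Let $x\in\sA$, $\tau\in\Irr N_x$ and $0\leq s<\delta(x,\tau)$. If $y\in\sA$ is close enough to $x$, then $\delta(y,\tau')>s$ for every $\tau'\in\Irr N_y$ containing $\tau$.
\end{lemma}

\begin{proof}
Increasing $s$ slightly, we may assume that $s>0$ and that no level takes the value $s$ at $x$. Choose $r>s$ with $\tau$ trivial on $G_{x,r}$. Take $y\neq x$ and put $a=y-x$. If $y$ is close enough to $x$, we have the following.
\begin{itemize}
\item $G_{y,s+}=G_{x,s+}$, a group that we call $L$, and $G_{y,r+1}\subset G_{x,r}$.
\item Two levels with the same value in $[s,r+1]$ at $y$ also agree at $x$. So they have the same slope along $a$.
\item The facet of $y$ contains an open interval around $y$ in $y+\mathbb Ra$. So each of the directions $\pm a$ at $y$ is the only opposite of the other.
\end{itemize}

Suppose that $\delta(y,\tau')\leq s$. We show that $\pm a\in\sC_t(y,\tau')$ for all $t>s$, descending through the jumps of the filtration at $y$. This is clear for $t\geq r+1$. At a jump $t$, the second property shows that $G_{y,t}\cap U_{\pm a}=G_{y,t+}\cap U_{\pm a}$ for at least one of the signs. That direction lies in $\sC_t(y,\tau')$ by induction, and then so does its unique opposite.

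By Lemma \ref{neutral}(ii), $\tau'|L$ has a neutral constituent $\beta$. Some $N_y$-conjugate of $\tau$ contains $\beta$. Lemma \ref{transport}, applied from $y$ to $x$, gives $\delta(x,\tau)\leq s$, a contradiction.
\end{proof}

\begin{lemma}\label{move}
Let $s=\delta(x,\tau)>0$ and let $c\in\sC_s(x,\tau)$ have no opposite in this cone. For small $\epsilon>0$ put $y=x+\epsilon c$. Then $\delta(y,\tau')\leq s$ for every $\tau'\in\Irr N_y$ containing $\tau$, and
$$[G_{y,s}:G_{y,s+}]<[G_{x,s}:G_{x,s+}].$$
\end{lemma}

\begin{proof}
Put $L=G_{x,s+}$, so that $L=G_{x,t}$ for some $t>s$. The direction $c$ has an opposite in $\sC_t(x,\tau)$. Choose the apartment so that this opposite is $-c$, and put $M=M_c$. For small $\epsilon$, (B1) gives
$$L':=G_{y,s+}=L_{-c}L_M(G_{x,s})_c,\qquad G_{y,s}=L_{-c}(G_{x,s}\cap M)(G_{x,s})_c.$$
We have $(G_{x,s})_{-c}\neq L_{-c}$, since $-c\notin\sC_s(x,\tau)$. This gives the inequality of indices.

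The group $L'$ is normal in $N_x$, and $\tau$ has fixed vectors under each of $L'_c$ and $L'_{-c}$. Applying Lemma \ref{neutral}(ii) twice, we find a neutral constituent $\beta'$ of $\tau|L'$ and a neutral constituent $\beta$ of $\beta'|L$. They have the same Levi part, because $L'_{-c}=L_{-c}$ and $L'_M=L_M$. Now apply Lemma \ref{transport}.
\end{proof}

Let $\chi$ be a character of an open pro-$p$ subgroup $H$. We call $(H,\chi)$ \textit{balanced at $x$} if $H\subset K_x$ and the $N_x$-constituents of the complex representation $\Ind_H^{K_x}\chi$ are the $K_x$-conjugates of one balanced representation.

\begin{thm}\label{split}
Let $\theta$ be a character of an open pro-$p$ subgroup $J$. Over $R_0$, the representation $\cI_J^G\theta$ is a finite direct sum of representations $\cI_H^G\chi$, with each $(H,\chi)$ balanced at some point.
\end{thm}

\begin{proof}
\noindent\textbf{1. Integral models.} By a \textit{pair} $(J,\kappa)$ we mean an open pro-$p$ subgroup $J$ and $\kappa\in\Irr J$. Finite $p$-groups are monomial, so $\kappa=\Ind_H^J\chi$ for a character $\chi$. Let $\Lambda_\kappa$ be this induced module over $R_0$. For a finite quotient $\bar J$ of $J$, Fourier inversion gives $R_0[\bar J]\simeq\prod_{\kappa\in\Irr\bar J}\End_{R_0}(\Lambda_\kappa)$. Hence every $R_0[\bar J]$-module $\Lambda$ is isomorphic to $\bigoplus_\kappa\Lambda_\kappa\otimes\Hom_J(\Lambda_\kappa,\Lambda)$. If $\Lambda$ is induced from a character, these Hom modules are free by (\ref{mackey}).

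It follows that the isomorphism class of $I(J,\kappa)=\cI_J^G\Lambda_\kappa$ depends only on the pair. It also follows that, if $J\subset J'$ are pro-$p$ and $\Ind_J^{J'}\kappa=\bigoplus_k\kappa_k$ with $\kappa_k$ irreducible, then
\begin{equation}\label{sum}
I(J,\kappa)\simeq\bigoplus_kI(J',\kappa_k).
\end{equation}
We prove the theorem for every $I(J,\kappa)$.

\smallskip
\noindent\textbf{2. Reduction.} Consider the equivalence relation on pairs generated by $G$-conjugation and by $(J,\kappa)\sim(J',\Ind_J^{J'}\kappa)$ whenever the latter is a pair. Both $I(J,\kappa)$ and the number $\dim\kappa/\mathrm{vol}(J)$ are constant on a class. This number is additive in (\ref{sum}). It is bounded below by a positive constant, because compact subgroups of $G$ have bounded volume. By induction on it, we may therefore assume that \textit{every pair in our class induces irreducibly to every larger pro-$p$ group}.

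Fix $r>0$. Let $\mathcal T$ be the set of triples $(x,J,\kappa)$ such that $(J,\kappa)$ is in the class, $N_x\subset J\subset K_x$, and $\kappa$ is trivial on $G_{x,r+}$. It is nonempty if $r$ is large: take a point $x$ fixed by $J$ and induce to $JN_x$. Define the defect of a triple to be that of any constituent of $\kappa|N_x$. It suffices to find a triple of defect zero. Indeed, if we then write $\kappa=\Ind_H^J\chi$, the pair $(H,\chi)$ is balanced at $x$.

\smallskip
\noindent\textbf{3. The infimum $s$ of the defect is attained.} Take a minimizing sequence $(x_n,J_n,\kappa_n)$ in $\mathcal T$. After conjugating and passing to a subsequence, the $x_n$ lie in one facet and converge to a point $x$. The group $N_{x_n}$ is constant, and $J_n$ lies between it and the stabilizer of the facet in $G^1$. For large $n$, $\kappa_n$ is trivial on $G_{x,r+}\subset G_{x_n,r+}$. So we may assume that $(J_n,\kappa_n)=(J,\kappa)$ is constant. Then $J$ fixes $x$ and contains $N_x$. Thus $(x,J,\kappa)\in\mathcal T$, and its defect is $s$ by Lemma \ref{semicont}.

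\smallskip
\noindent\textbf{4. The minimum is zero.} Suppose that $s>0$. Among the triples of defect $s$, choose $(x,J,\kappa)$ with $[G_{x,s}:G_{x,s+}]$ minimal. Let $\tau$ be a constituent of $\kappa|N_x$. By Clifford theory $\kappa$ is induced from the stabilizer of $\tau$, so we may assume that $J$ stabilizes $\tau$. Let $c$ be the direction given by Lemma \ref{fixed}. For small $\epsilon>0$ the group $J$ fixes $y=x+\epsilon c$. Then $J'=JN_y$ is a pro-$p$ subgroup of $K_y$, and $\kappa'=\Ind_J^{J'}\kappa$ is irreducible by our assumption.

We have $s\leq r$ and $G_{y,r+}=G_{x,r+}(G_{x,r})_c$. This group has a nonzero fixed vector in $\tau$, since $c\in\sC_s(x,\tau)$. Being normal in $J'$, it acts trivially on $\kappa'$. Hence $(y,J',\kappa')\in\mathcal T$. Some constituent of $\kappa'|N_y$ contains $\tau$, so Lemma \ref{move} contradicts the choice of $(x,J,\kappa)$.
\end{proof}

For an $R_0[G]$-module $V$ and $r\geq0$, put $V_{\leq r}=\sum_{y\in X}V^{G_{y,r+}}$. The decomposition in the next lemma is known, see \cite[Appendix]{Da}. It also follows quickly from Theorem \ref{split}.

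\begin{lemma}\label{depth}
If $(H,\chi)$ is balanced at $x$ and $I=\cI_H^G\chi$, then $I_{\leq r}$ is either $I$ or $0$. Every $R_0[G]$-module has a functorial decomposition $V=V_{\leq r}\oplus V_{>r}$.
\end{lemma}

\begin{proof}
Let $\tau$ be an $N_x$-constituent of $\Ind_H^{K_x}\chi$. If $\tau$ is trivial on $G_{x,r+}$, then $I_{\leq r}=I$. Otherwise let $t>r$ be maximal such that $\tau$ is nontrivial on $G_{x,t}$. By (B1) this group acts on $\tau$ by a character $\eta\neq1$.

Suppose that $I_{\leq r}\neq0$. Mackey's formula gives a point $y$ such that $\eta$ is trivial on $G_{x,t}\cap G_{y,r+}$. This group contains $G_{x,t}\cap P_a$, where $a=y-x$ in a common apartment. So $a\in\sC_t(x,\tau)$. As $\tau$ is balanced, $\eta$ is also trivial on $G_{x,t}\cap{}^uU_{-a}$ for some $u\in K_x\cap U_a$. By (B1) we get $\eta=1$, a contradiction. This proves the first assertion.

Let $V_{>r}$ be the sum of the images of all maps to $V$ from the modules $I$ with $I_{\leq r}=0$. It has no nonzero $G_{y,r+}$-fixed vector for any $y$. So it receives no nonzero map from a module $I$ with $I_{\leq r}=I$. On the other hand, if $I_{\leq r}=0$ then $\Hom_G(I,\cI_{G_{y,r+}}^G1)=0$ by the symmetry in (\ref{mackey}), and $\Hom_G(I,V_{\leq r})=0$ by projectivity. By Theorem \ref{split} the modules $I$ generate the category. Hence $V_{\leq r}+V_{>r}=V$ and $V_{\leq r}\cap V_{>r}=0$.
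\end{proof}

\section{The Gelfand--Graev representation}

We return to quasi-split $G$ and work over $R_0$. Fix $r\geq0$ and put $e_y=e(G_{y,r+})$. Write $y\prec z$ if $y$ lies in the closure of the facet of $z$ and $G_{y,r+}\subset G_{z,r+}$. In that case $G_{z,r+}$ fixes $y$. We first recall a presentation of the kind introduced by Schneider and Stuhler \cite{ScSt}.

\begin{lemma}\label{present}
Suppose that $V=V_{\leq r}$. Let $W$ be the quotient of $\bigoplus_{y\in X}e_yV$ by the relations $i_y(v)=i_z(v)$ for $y\prec z$ and $v\in e_zV$, where $i_y$ denotes the map from the summand at $y$. Then the natural map $W\to V$ is an isomorphism.
\end{lemma}

\begin{proof}
The group $G$ acts smoothly on $W$ by $g\,i_y(v)=i_{gy}(gv)$. We claim that $e_xi_y(v)=i_x(e_xv)$ for all $x,y$. This is immediate if $x\prec y$ or $y\prec x$. For $z\in[x,y]$, the factorization (B1) of $G_{z,r+}$ along $y-x$ gives $e_xe_ze_y=e_xe_y$. Subdivide $[x,y]$ by finitely many points, with consecutive ones comparable for $\prec$. The claim follows by induction on their number.

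Thus $e_xW=i_x(e_xV)$ maps injectively to $V$. So the kernel $W'$ of the surjection $W\to V$ has $W'_{\leq r}=0$. Lemma \ref{depth} gives $W'\subset W_{>r}=0$.
\end{proof}

Let $\sA$ be the apartment of a maximal split torus normalizing $U$, and let $\bar B$ be the corresponding opposite Borel subgroup. Every $U$-orbit in $X$ meets $\sA$ exactly once. Put
$$\mathscr D=\{y\in\sA:\psi\text{ is trivial on }U\cap G_{y,r+}\}.$$
The condition concerns only the simple root groups, and on the group of a simple root $\alpha$ it is a closed upper bound for $\alpha(y)$. So there is $x_r\in\sA$ such that $y\in\mathscr D$ if and only if $x_r-y$ is dominant. For $y\in\mathscr D$ we therefore have
\begin{equation}\label{incl}
U\cap K_y\subset U\cap K_{x_r},\qquad \bar B\cap G_{x_r,r+}\subset G_{y,r+}.
\end{equation}
Consider the pro-$p$ group $J_r=(U\cap K_{x_r})G_{x_r,r+}$. Let $\psi_r$ be its character which is $\psi$ on the first factor and trivial on the second.

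\begin{lemma}\label{rodier}
For every $R_0[G]$-module $V$, the natural map $V^{J_r,\psi_r}\to(V_{\leq r})_{U,\psi}$ is bijective. Moreover $(\Gamma_{R_0})_{\leq r}\simeq\cI_{J_r}^G\psi_r$.
\end{lemma}

\begin{proof}
We may assume that $V=V_{\leq r}$. Let $e_\psi$ be the projector onto $V^{U\cap K_{x_r},\psi}$. The module $V_{U,\psi}$ is spanned by the classes of vectors $v\in e_yV$ with $y\in\sA$. Such a class is zero if $y\notin\mathscr D$. If $y\in\mathscr D$, it is the class of $e_\psi v$. This vector lies in $V^{J_r,\psi_r}$, by (\ref{incl}) and the factorization $J_r=(U\cap K_{x_r})(\bar B\cap G_{x_r,r+})$. This proves surjectivity.

For injectivity we construct a left inverse. For $u\in U$, $y\in\sA$ and $v\in e_yV$ put
$$\phi(u\,i_y(v))=\begin{cases}\psi(u)e_\psi v&\text{if }y\in\mathscr D,\\0&\text{otherwise.}\end{cases}$$
By (\ref{incl}) this is well defined on $\bigoplus_{y\in X}e_yV$. To check the relation for $y\prec z$, we may assume that $z\in\sA$, and then $y\in\sA$. If $z\in\mathscr D$ then $y\in\mathscr D$, so the only case to consider is $y\in\mathscr D$, $z\notin\mathscr D$. Here $v\in e_zV$ is fixed by the subgroup $U\cap G_{z,r+}$ of $U\cap K_y$, on which $\psi$ is nontrivial. Hence $e_\psi v=0$, as required. By Lemma \ref{present}, $\phi$ is defined on $V$. It factors through $V_{U,\psi}$ and is the identity on $V^{J_r,\psi_r}\subset e_{x_r}V$.

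Finally apply this, with $\psi^{-1}$ in place of $\psi$, to $V=C_c^\infty(G,R_0)$ under left translation. As modules under right translation, $V^{J_r,\psi_r^{-1}}=\cI_{J_r}^G\psi_r$ and $V_{U,\psi^{-1}}\simeq\Gamma_{R_0}$. The summand $V_{\leq r}$ is spanned by the characteristic functions of the cosets of all the groups $G_{y,r+}$. So it is the same for left and right translation, and its image in $\Gamma_{R_0}$ is $(\Gamma_{R_0})_{\leq r}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integral}(i)]
By Lemma \ref{depth}, every $V$ is functorially the direct sum of $V_0=V_{\leq0}$ and the modules $V_n=(V_{\leq n})_{>n-1}$, $n\geq1$. For each $n$, decompose $\cI_{J_n}^G\psi_n$ by Theorem \ref{split}. By Lemma \ref{depth}, $(\cI_{J_n}^G\psi_n)_n$ is the sum of some of the pieces. Denote them by $\cI_{H_i}^G\chi_i$, with $i$ in a finite set $S_n$. Lemma \ref{rodier} gives
$$(\Gamma_{R_0})_n\simeq\bigoplus_{i\in S_n}\cI_{H_i}^G\chi_i,\qquad (V_n)_{U,\psi}\simeq\Hom_G(\cI_{J_n}^G\psi_n,V_n)\simeq\bigoplus_{i\in S_n}V^{H_i,\chi_i}.$$
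Sum over $n$. The first isomorphism extends to $R$, and the second is $R$-linear by naturality. Each $(H_i,\chi_i)$ is balanced at a point $x$, and we take for $K_i$ a maximal compact subgroup containing $K_x$.
\end{proof}

\section{Generic representations}

We use the following theorem of Bushnell and Henniart \cite[\S4]{BH}. If the component $\Gamma_\Omega$ of $\Gamma_\Com$ in a Bernstein component $\Omega$ is nonzero, then the natural map from the centre $\mathfrak Z_\Omega$ of that component to $\End_G(\Gamma_\Omega)$ is an isomorphism. Since $\mathfrak Z_\Omega$ is a domain \cite{Be}, $\Gamma_\Omega$ is indecomposable. Also $\End_G(\Gamma_\Com)$ is commutative. By (\ref{mackey}) it follows that, for every $R$, there is no nonzero map between two distinct pieces in Theorem \ref{integral}(i), and that the ring
\begin{equation}\label{end}
\End_G(\Gamma_R)=\prod_i\End_G(\cI_{H_i}^G\chi_i)
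\end{equation}
is commutative.

Fix one of the triples and call it $(K,H,\chi)$. With coefficients in $R$, put
$$\cH_K(R)=\End_K(\Ind_H^K\chi)\ \subset\ \cH_G(R)=\End_G(\cI_H^G\chi).$$
The smaller algebra is spanned by part of the double coset basis of the larger one. Over a field, $\pi\mapsto\pi^{H,\chi}$ is a bijection from the irreducible representations of $G$ containing $\chi$ to the simple $\cH_G$-modules. The same holds for $K$.

\begin{thm}\label{idem}
For every commutative $R_0$-algebra $R$, each idempotent of $\cH_G(R)$ lies in $\cH_K(R)$.
\end{thm}

\begin{proof}
\noindent\textbf{1. The case $R=\Com$.} Write $\Ind_H^K\chi=\bigoplus_j\sigma_j$ with $\sigma_j$ irreducible. Each $\sigma_j$ occurs in a representation induced from an irreducible representation of $K_x$ as in Theorem \ref{input}(ii). So $\cI_K^G\sigma_j$ lies in one Bernstein component $\Omega_j$. It is a nonzero summand of $\Gamma_{\Omega_j}$, hence equal to it. Thus the $\Omega_j$ are distinct and $\cH_G(\Com)=\prod_j\mathfrak Z_{\Omega_j}$. The primitive idempotents of this ring are induced by the projections onto the $\sigma_j$.

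\smallskip
\noindent\textbf{2. The case $R=k=\Fl$.} As $\cH_K(k)$ is finite dimensional, it suffices to prove that the fibres of
\begin{equation}\label{fibres}
\Spec\cH_G(k)\longrightarrow\Spec\cH_K(k)
\end{equation}
are connected. We will cover each fibre by irreducible sets with a common point.

Lift $R_0\to k$ to the integers of $\mathbb Q_\ell^{nr}$, and identify $\Ql$ with $\Com$ as an $R_0$-algebra. Write $\Omega_j=[M_j,\rho_j]$, where $\rho_j$ is supercuspidal with central character of finite order. By \cite[II.4]{V1}, each $\rho_j$ has a finitely generated admissible lattice $\Lambda_j$ over the ring of integers $\cO$ of a finite extension of $\mathbb Q_\ell^{nr}$. Choose a parabolic subgroup $P_j$ with Levi factor $M_j$ and put
$$\cO_j=\cO[M_j/M_j^1],\qquad V_j=\Ind_{P_j}^G(\Lambda_j\otimes_\cO\cO_j),\qquad W_j=V_j^{H,\chi},$$
where $M_j$ acts on $\cO_j$ by the tautological character. The $\cO_j$-module $W_j$ is finitely generated and projective, being a summand of the free module $V_j^{\ker\chi}$. It is nonzero, because every irreducible member of $\Omega_j$ is a subquotient of $V_j\otimes_\cO\Com$.

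By \cite{Be}, $\mathfrak Z_{\Omega_j}$ acts on $V_j\otimes_\cO\Com$ through an injection into $\cO_j\otimes_\cO\Com$. So $\cH_G(\cO)$ acts on $W_j$ by scalars in $\cO_j\otimes_\cO\Com$. These scalars lie in $\cO_j$, because the values of the linear forms on the projective module $W_j\neq0$ generate the unit ideal of $\cO_j$. We obtain homomorphisms
$$\theta_j:\cH_G(\cO)\longrightarrow\cO_j,\qquad\text{with}\quad\bigcap_j\ker\theta_j=0.$$

We claim that $\theta_j$ is finite. We use two results of \cite[\S1]{DHKM1}, valid over any noetherian $\Z_\ell$-algebra. Parabolic induction preserves finite generation. A finitely generated representation is admissible over the image of the centre of the category, and this image is an algebra of finite type. Now $\Lambda_j$ is finitely generated over $M_j^1$, so $\Lambda_j\otimes\cO_j\simeq\cI_{M_j^1}^{M_j}\Lambda_j$ is finitely generated. Hence so is $V_j$, and $W_j$ is a noetherian module over the centre. The centre acts on $W_j$ through $\cH_G(\cO)$, and $W_j$ contains a copy of $\cO_j$. This proves the claim.

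Let $Y_j\subset\Spec\cH_G(k)$ be the closed set defined by $\ker\theta_j$. These finitely many sets cover the spectrum. By the claim and lying over, $Y_j$ is the image of the torus $\Spec k[M_j/M_j^1]$, so it is irreducible. The restriction of $\theta_j$ to $\cH_K(\cO)$ is the character $\lambda_j:\cH_K(\cO)\to\cO$ by which this algebra acts on $\sigma_j^{H,\chi}$. Hence the fibre of (\ref{fibres}) over a character $\lambda:\cH_K(k)\to k$ is the union of those $Y_j$ for which $\lambda_j$ reduces to $\lambda$.

Let $\sigma$ be the irreducible $k$-representation of $K$ corresponding to $\lambda$, and let $\pi$ be any irreducible quotient of $\cI_K^G\sigma$. Then $\pi^{H,\chi}\neq0$, so $\pi$ defines a closed point of $\Spec\cH_G(k)$. Suppose that $\lambda_j$ reduces to $\lambda$. Let $\Sigma_j$ be the image in $\sigma_j$ of the $\cO$-module $\Ind_H^K\chi$. Then $(\Sigma_j\otimes k)^{H,\chi}$ is nonzero with character $\lambda$, so $\sigma$ is a composition factor of $\Sigma_j\otimes k$. Therefore $\pi$ is a subquotient of $\cI_K^G\Sigma_j\subset\Gamma_{\Omega_j}$. The ideal $\ker\theta_j$ kills $\Gamma_{\Omega_j}^{H,\chi}$, and by exactness it kills $\pi^{H,\chi}$. Thus \textit{the point of $\pi$ lies on every $Y_j$ in the fibre over $\lambda$}. The fibre is connected.

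\smallskip
\noindent\textbf{3. The general case.} A commutative algebra over an algebraically closed field acquires no new idempotent under field extension. So the first two cases give the theorem for every field $R$. For arbitrary $R$, let $e\in\cH_G(R)$ be idempotent. Its finitely many coordinates on double cosets outside $K$ vanish in every residue field of $R$. They therefore generate a nilpotent ideal $\mathfrak n$. The image of $e$ modulo $\mathfrak n$ is an idempotent of $\cH_K(R/\mathfrak n)$, which lifts to an idempotent $e'\in\cH_K(R)$. The idempotents $e$ and $e'$ commute and differ by a nilpotent element, so they are equal.
\end{proof}

Theorem \ref{integral}(ii) follows from Theorem \ref{idem} and (\ref{end}), since direct summands are the images of idempotents. It remains to deduce the statements about multiplicities and congruences.

\begin{proof}[Proof of Theorem \ref{main}]
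Over $C$, each $\Ind_{H_i}^{K_i}\chi_i$ is a finite sum of indecomposable projective modules $P(\sigma)$. By Theorem \ref{integral}, $\Gamma_C$ is the direct sum of the corresponding modules $\cI_{K_i}^GP(\sigma)$, and each of these is indecomposable. As (\ref{end}) is commutative, there is no other indecomposable summand. This defines $\sigma_b$. For every admissible $V$, Theorem \ref{integral}(i) gives
\begin{equation}\label{count}
\dim V_{U,\psi}=\sum_b\dim\Hom_G(b,V)=\s_b[V:\sigma_b].
\end{equation}

Let $\pi$ be irreducible, hence admissible \cite[II.2.8]{V1}. Let $I$ be a finite sum of blocks. It is projective, so the finite dimensional space $\Hom_G(I,\pi)$ is either zero or a simple module over the commutative algebra $\End_G(I)$. Its dimension is thus at most one. So (\ref{count}) is at most one for $V=\pi$, which proves all but the last sentence of the theorem.

In characteristic zero that sentence follows from Step 1 of the proof of Theorem \ref{idem}. Let $G=GL_n(F)$. The category of $C$-representations decomposes by inertial supercuspidal support \cite{V2,SeSt}, and each block $b$ lies in one factor. The irreducible objects of the factor $[M,\rho]$ are the subquotients of the representations $V_\omega=\Ind_P^G(\rho\otimes\omega)$, with $\omega$ unramified. We have $\dim(V_\omega)_{U,\psi}=1$ by \cite[III.1]{V1}, and the restriction of $V_\omega$ to a compact subgroup does not depend on $\omega$. By (\ref{count}) exactly one $\sigma_b$ occurs in $V_\omega$, and it is the same for all $\omega$. So the factor contains exactly one block of $\Gamma_C$.
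\end{proof}

\begin{proof}[Proof of Corollary \ref{cong}]
We keep the notation of the proof of Theorem \ref{idem}. A component $\Omega$ containing a generic representation equals $\Omega_j$ for a unique triple and a unique $j$. Let $b(\Omega)$ be the block of $\Gamma_k$ given by the reduction of $\lambda_j$. The map $\Omega\mapsto b(\Omega)$ has finite fibres, and it is surjective because the $Y_j$ cover $\Spec\cH_G(k)$.

Suppose that a generic irreducible $\pi$ occurs in the reduction of an integral irreducible $\tilde\pi$ in $\Omega$. Choose the triple with $\pi^{H,\chi}\neq0$. Then $\tilde\pi^{H,\chi}\neq0$, so $\Omega=\Omega_j$ for some $j$. The algebra $\cH_K$ acts on $\tilde\pi^{H,\chi}$ by $\lambda_j$ and on $\pi^{H,\chi}$ by its reduction. So $\pi$ belongs to $b(\Omega)$. In particular congruent components have the same block.

Conversely, let $\pi$ be an irreducible quotient of $\cI_K^G\sigma_b$, and suppose that $b(\Omega_j)=b$. We saw that the point of $\pi$ lies on $Y_j$. So it comes from a character $\cO_j\to k$, which we lift to $\omega:\cO_j\to\cO$. The representation $V_j\otimes_{\cO_j,\omega}\Ql$ is integral of finite length. Its $(H,\chi)$-part is nonzero, with character $\omega\circ\theta_j$. Choose an irreducible subquotient $\tilde\pi$ containing $\chi$. It is integral, generic and lies in $\Omega_j$. Its reduction has an irreducible subquotient with the same $\cH_G(k)$-module as $\pi$, and that subquotient is $\pi$. Thus $\pi$ lifts to every $\Omega$ with $b(\Omega)=b$. Two components are therefore congruent exactly when they have the same block.
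\end{proof}

\end{document}
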